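# A short $L^2$ proof of vanishing relative error for saddle-point importance sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey, Juneja and Agarwal estimate densities and large deviation probabilities of sample means by importance sampling a saddle-point integral. Their main theorem is that these estimators have asymptotically vanishing relative error. We give a short proof by comparing the simulation output in $L^2$ with a multiple of an indicator. The proof needs no Edgeworth term and no prior saddle-point asymptotics, and the result for probabilities follows from the one for densities by Cauchy–Schwarz. The second-moment rate $1+o(n^{-1/2})$ in the original statement fails for some permitted parameters. We determine exactly when it holds, and prove vanishing relative error for all permitted parameters.

## 1. Setting and previous results

Let $X,X_1,X_2,\dots$ be i.i.d. in $\mathbb R^d$, with characteristic function $\varphi$ and moment generating function $M=e^{\Lambda}$, finite near $0$. Let $\bar X_n$ be the sample mean. We make the assumptions of [1]:

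- **(A0)** $X$ is non-lattice, meaning $|\varphi(u)|<1$ for $u\ne0$. Also $x_0=\Lambda'(\theta)$ for some $\theta$ in the interior of $\{M<\infty\}$.
- **(A1)** $\int |u|^{\alpha_0}|\varphi(u)|^\gamma\,du<\infty$ for some $\alpha_0>1$ and $\gamma\ge1$.

Under $P_\theta$, the law of each $X_i$ is tilted by the factor $e^{\theta\cdot x-\Lambda(\theta)}$. The tilted law has mean $x_0$, covariance $\Sigma=\Lambda''(\theta)$ and moments of all orders. It has the same null sets as the original law, so it is non-lattice and $\Sigma$ is positive definite.

Put $A=\Sigma^{-1/2}$ and $\varphi_\theta(u)=E_\theta e^{iu\cdot(X-x_0)}$. Let $\phi$ be the standard normal density on $\mathbb R^d$, and define

$$
\chi(u)=\varphi_\theta(Au),\qquad H(u)=e^{|u|^2/2}\chi(u),\qquad \psi_n(v)=H(v/\sqrt n)^n .
$$

In [1], $\psi_n(v)$ is written $\psi(n^{-1/2}A(\theta^*)v,\theta^*,n)$.

**The sampling density.** Let $h(x)=1-\sup_{|u|\ge x}|\varphi_\theta(u)|^2$. For a sequence $s_n\downarrow0$ in $(0,1)$, set

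$$
r_n=\|\Sigma\|^{1/2}\min\{x:h(x)\ge s_n\},\qquad a_n=\sqrt n\,r_n,\qquad B_n=\{|v|<a_n\},
$$

$$
g_n(v)=\begin{cases} b_n\phi(v), & v\in B_n,\\ C_n|v|^{-\alpha}, & v\notin B_n.\end{cases}
$$

Here $b_n>0$, $p_n:=b_n\int_{B_n}\phi<1$, and $C_n=(1-p_n)/\int_{B_n^c}|v|^{-\alpha}dv$. The conditions on the parameters in [1] are

$$
a_n\to\infty,\qquad b_n\to1,\qquad n^\beta(1-s_n)^n\to0\quad\text{for all }\beta>0, \tag{1}
$$

$$
\frac{n^{(d+\alpha)/2}(1-s_n)^n}{1-p_n}\to0 . \tag{2}
$$

The choice suggested there is $b_n=1-n^{-\xi}$, with any $\xi>0$. That paper takes $\alpha=\alpha_0$, which gives a density only if $\alpha_0>d$. We allow every $\alpha>d$, whatever $\alpha_0$ is.

**The estimators.** Draw $V$ from $g_n$. The estimator of the density of $\bar X_n$ at $x_0$ is a known constant times an average of independent copies of

$$
W_n=\frac{\psi_n(V)\phi(V)}{g_n(V)} .
$$

To estimate $P(\bar X_n\in\mathcal A)$, one takes $x_0$ to be the dominating point of $\mathcal A$ and puts $\mathcal A_n=\sqrt n(\mathcal A-x_0)$. We use only the following two assumptions of [1] about $\mathcal A$.

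- **(A2)** $c_n:=\int_{\mathcal A_n}e^{-\sqrt n\,\theta\cdot y}dy\in(0,\infty)$.
- **(A3)** If $\zeta_n$ has density $c_n^{-1}e^{-\sqrt n\,\theta\cdot y}$ on $\mathcal A_n$, then $R_n(v):=Ee^{-iv\cdot A\zeta_n}\to1$ for every $v$.

The estimator is a known constant times an average of independent copies of

$$
\widetilde W_n=R_n(V)\,W_n .
$$

**The known result.** Theorems 1 and 2 of [1] state that $EW_n^2$ and $E\widetilde W_n^2$ are $1+o(n^{-1/2})$. They conclude that both estimators have *asymptotically vanishing relative error*: the standard deviation divided by the mean tends to $0$. My numbering and comments refer to the arXiv version, as I have not seen the journal text. I know of no other proof.

The proof in [1] expands the complex cumulant generating function to third order. It subtracts the cubic Edgeworth term and controls the remainder with three auxiliary bounds and an inequality from Feller [3]. This argument is needed four times: for $EW_n$, $EW_n^2$, $E\widetilde W_n$ (where the details are omitted) and $E\widetilde W_n^2$. The asymptotics of $EW_n$ alone is the classical saddle-point approximation [2, 4].

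## 2. Results

The outputs are complex-valued, so we define their variance as $E|W-EW|^2$. This dominates both $\operatorname{Var}(\operatorname{Re}W)$ and $|EW^2-(EW)^2|$.

**Theorem 1 (densities).** *Assume (A0), (A1), (1) and (2). Then*

$$
EW_n^2=\frac1{b_n}+O(n^{-1}),\qquad E|W_n|^2=\frac1{b_n}+O(n^{-1}),
$$

$$
E|W_n-1|^2=O\big(n^{-1}+|1-b_n|\big).
$$

*The density estimator has asymptotically vanishing relative error. Moreover, $EW_n^2=1+o(n^{-1/2})$ if and only if $b_n=1+o(n^{-1/2})$.*

**Theorem 2 (probabilities).** *Assume also (A2) and (A3). Put $m_n=\int R_n^2\,\phi$ and $D_n=\int|1-R_n|^2\phi$. Then $D_n\to0$, and*

$$
E\widetilde W_n^2=\frac{m_n}{b_n}+O\Big(n^{-1}+\sqrt{D_n/n}\Big),
$$

$$
E|\widetilde W_n-1|^2=O\big(n^{-1}+|1-b_n|+D_n\big).
$$

*The first formula also holds with $|\widetilde W_n|^2$ and $|R_n|^2$ in place of $\widetilde W_n^2$ and $R_n^2$. The probability estimator has asymptotically vanishing relative error. Moreover, $E\widetilde W_n^2=1+o(n^{-1/2})$ if and only if $b_n=m_n+o(n^{-1/2})$.*

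**Relation to the original statement.** The rate $1+o(n^{-1/2})$ is false as printed in [1]. For the permitted choice $b_n=1-n^{-1/4}$, Theorem 1 gives $EW_n^2-1\sim n^{-1/4}$. The theorems above prove the printed rate in every case in which it is true, and they prove the other conclusions with no added hypothesis. For $b_n=1-1/n$, the error in Theorem 1 improves to $O(1/n)$.

**What is new in the proof.** We compare $W_n$ with the real, two-valued variable

$$
U_n=b_n^{-1}\mathbf 1\{V\in B_n\}.
$$

This one comparison replaces all four expansions.

- Convergence of the means follows from convergence in $L^2$, so it needs no separate proof.
- The imaginary part of $W_n$ enters $EW_n^2$ only through its square. The term of order $n^{-1/2}$ therefore never has to be identified or subtracted.
- Since $|R_n|\le1$, Theorem 2 needs no further analysis of $\psi_n$.

The proof also fills three gaps in [1]. It controls $E|W_n|^2$ as well as $EW_n^2$. It bounds the contribution of $B_n^c$ by $o(1/n)$, where [1] obtains $o(1)$. Finally, it transfers (A1) from $\varphi$ to $\varphi_\theta$, which [1] does without proof.

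**Credit.** Splitting at the boundary of $B_n$ and rescaling the outer integral are as in [1]. That $|\chi|^2$ is even is the classical symmetrization principle. Katsevich [5] uses the same parity to separate modulus from phase in the saddle-point integral itself. Pinelis [6] proved that integrability of some power of a characteristic function survives tilting. We need a weighted version, which we prove directly in Lemma 3.

## 3. Preliminaries

Throughout, $n$ is large and constants do not depend on $n$.

**Lemma 3.** *There is $\eta>0$ such that $|\varphi_\theta(u)|=O(|u|^{-\eta})$ as $|u|\to\infty$.*

*Proof.* Fix an integer $k\ge\gamma$. By (A1), $(1+|u|)|\varphi(u)|^k$ is integrable. So $X_1+\dots+X_k$ has a $C^1$ density $f$ with $f$ and $\nabla f$ bounded, and

$$
M(\theta)^k|\varphi_\theta(u)|^k=\Big|\int e^{iu\cdot x}\,e^{\theta\cdot x}f(x)\,dx\Big| .
$$

Choose $\varepsilon>0$ with $M(\theta\pm\varepsilon e_j)<\infty$ for every coordinate vector $e_j$. By Markov's inequality, the integral outside the cube $[-L,L]^d$ is $O(e^{-\varepsilon L})$. On the cube, integrate by parts once in a coordinate with $|u_j|\ge|u|/\sqrt d$. This gives $O(e^{\kappa L}/|u|)$ for a constant $\kappa>0$. Now choose $L$ so that $e^{\kappa L}=|u|^{1/2}$. ∎

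The function $\varphi_\theta$ is uniformly continuous, has modulus less than $1$ off the origin, and tends to $0$ at infinity. Hence $h$ is continuous, is positive on $(0,\infty)$, and tends to $1$. So $r_n$ is well defined and $r_n\to0$.

Write $w=|\chi|^2$. Since $|Au|\ge|u|/\|\Sigma\|^{1/2}$,

$$
w(u)\le1-s_n\qquad\text{for }|u|\ge r_n . \tag{3}
$$

**Unbiasedness.** We recall the standard computation. Under $P_\theta$, the vector $Y_n=\sqrt n(\bar X_n-x_0)$ has characteristic function $\varphi_\theta(t/\sqrt n)^n$, which is integrable by Lemma 3. Invert it, substitute $t=Av$, and undo the tilt. Under $P$, the vector $Y_n$ then has the continuous density

$$
K_n\,e^{-\sqrt n\,\theta\cdot y}\int e^{-iv\cdot Ay}\,\psi_n(v)\phi(v)\,dv,
\qquad K_n=\frac{e^{n(\Lambda(\theta)-\theta\cdot x_0)}}{(2\pi)^{d/2}\sqrt{\det\Sigma}} .
$$

Setting $y=0$ shows that the density of $\bar X_n$ at $x_0$ is $n^{d/2}K_n\,EW_n$. Integrating over $\mathcal A_n$, using (A2) and Fubini's theorem, gives $P(\bar X_n\in\mathcal A)=c_nK_n\,E\widetilde W_n$. These are the constants used in the estimators of [1].

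## 4. The comparison

**Proposition 4.** *We have*

$$
E|W_n-U_n|^2=O(n^{-1}),\qquad E|W_n|^2-EU_n^2=O(n^{-1}),\qquad \int_{B_n^c}\phi=O(n^{-1}).
$$

*Proof.* Let $T_n=E\big[|W_n|^2;\,V\notin B_n\big]$. By the definition of $g_n$,

$$
\begin{aligned}
E|W_n-U_n|^2&=\frac1{b_n}\int_{B_n}|\psi_n-1|^2\phi+T_n,\\
E|W_n|^2-EU_n^2&=\frac1{b_n}\int_{B_n}\big(|\psi_n|^2-1\big)\phi+T_n .
\end{aligned} \tag{4}
$$

*Inside the ball.* The function $\chi$ is the characteristic function of a law with mean $0$, identity covariance and all moments. So $H$ is smooth and $H(u)=1+O(|u|^3)$ near $0$. The smooth function $|H(u)|^2=H(u)H(-u)$ is even, so $|H(u)|^2=1+O(|u|^4)$.

For complex $z$, factoring $z^n-1$ and using $|z|\le e^{|z-1|}$ gives

$$
|z^n-1|\le n|z-1|\,e^{n|z-1|}.
$$

Apply this to $z=H(v/\sqrt n)$ and to $z=|H(v/\sqrt n)|^2$, where $v\in B_n$. In both cases $n|z-1|\le Cr_n|v|^2\le|v|^2/8$, because $|v|/\sqrt n<r_n\to0$. Hence

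$$
|\psi_n(v)-1|^2\le\frac Cn|v|^6e^{|v|^2/4},\qquad
\big||\psi_n(v)|^2-1\big|\le\frac Cn|v|^4e^{|v|^2/8}.
$$

Integrating against $\phi$ shows that both integrals in (4) are $O(1/n)$.

*Outside the ball.* We have $|\psi_n\phi|^2(v)=(2\pi)^{-d}w(v/\sqrt n)^n$. Also $1/C_n\le C/(1-p_n)$, since $\alpha>d$ and $a_n\to\infty$. Substituting $v=\sqrt n\,u$ gives

$$
T_n\le \frac{C\,n^{(d+\alpha)/2}}{1-p_n}\int_{|u|\ge r_n}|u|^\alpha w(u)^n\,du . \tag{5}
$$

The function $w$ is smooth and $w(u)=1-|u|^2+O(|u|^4)$. So we can fix $\delta\in(0,1]$ such that $-\partial_t w(t\omega)\ge t\ge t^{\alpha+d-1}$ for all unit vectors $\omega$ and all $0\le t\le\delta$. Along each ray, (3) gives

$$
\int_{r_n}^{\delta}t^{\alpha+d-1}w(t\omega)^n\,dt\le\frac{w(r_n\omega)^{n+1}}{n+1}\le\frac{(1-s_n)^n}{n}.
$$

On $|u|\ge\delta$ we have $w\le q$ for some $q<1$. By Lemma 3, $|u|^\alpha w^\ell$ is integrable for some fixed $\ell$. This region therefore contributes $O(q^n)$, which is $O((1-s_n)^n/n)$ because $s_n\to0$.

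So the integral in (5) is $O((1-s_n)^n/n)$, and (2) gives $T_n=o(1/n)$. This proves the first two claims.

*The Gaussian mass.* At $|u|=r_n$ we have $e^{-2r_n^2}\le w(u)\le1-s_n$. By (1),

$$
\int_{B_n^c}\phi\le e^{-a_n^2/4}\int e^{|v|^2/4}\phi(v)\,dv\le2^{d/2}(1-s_n)^{n/8}=O(n^{-1}). \qquad ∎
$$

## 5. Proofs of the theorems

Drop the index $n$ from the random variables, and write $\|\cdot\|_2$ for the $L^2$ norm. Put $\Delta=W-U$, so that $\|\Delta\|_2^2=O(1/n)$.

**Proof of Theorem 1.** We have $EU=\int_{B_n}\phi=1+O(1/n)$ and $EU^2=EU/b_n$. Proposition 4 therefore gives $E|W|^2=1/b_n+O(1/n)$.

Since $\psi_n(-v)=\overline{\psi_n(v)}$ and $\phi$ and $g_n$ are even, $EW^2$ is real. Since $U$ is real, $|\operatorname{Im}W|\le|\Delta|$. Hence

$$
EW^2=E|W|^2-2E(\operatorname{Im}W)^2=1/b_n+O(1/n).
$$

This also gives the criterion for the rate $1+o(n^{-1/2})$.

Next, $\|U-1\|_2^2=EU^2-2EU+1=1/b_n-1+O(1/n)$. The bound on $E|W-1|^2$ follows from $W-1=\Delta+(U-1)$. In particular, $EW\to1$ and $E|W-EW|^2\le E|W-1|^2\to0$, so the relative error vanishes. ∎

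**Proof of Theorem 2.** Since $|R_n|\le1$, (A3) and dominated convergence give $D_n\to0$. Put $R=R_n(V)$. Then $\|(1-R)U\|_2^2\le D_n/b_n$. The identity

$$
RW-1=R\Delta+(R-1)U+(U-1)
$$

gives the bound on $E|\widetilde W-1|^2$. Vanishing relative error follows as before.

For the second moment, write

$$
R^2W^2=R^2U^2+(W^2-U^2)-(1-R^2)(W^2-U^2).
$$

The first term has mean $b_n^{-1}\int_{B_n}R_n^2\phi=m_n/b_n+O(1/n)$. The second has mean $O(1/n)$, by the proof of Theorem 1. For the third, use

$$
|W^2-U^2|\le|\Delta|^2+2U|\Delta|,\qquad |1-R^2|\le\min\{2,\,2|1-R|\}.
$$

By Cauchy–Schwarz, its mean has modulus at most

$$
2\|\Delta\|_2^2+4\|(1-R)U\|_2\,\|\Delta\|_2=O\Big(n^{-1}+\sqrt{D_n/n}\Big).
$$

This error is $o(n^{-1/2})$, which gives the criterion for the rate. The same identity and bounds hold with $|R|^2$ and $|W|^2$ in place of $R^2$ and $W^2$. ∎

## 6. The rate for particular sets

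The proofs are complete. This section evaluates the criterion of Theorem 2 in two cases.

Let $\zeta_n'$ be an independent copy of $\zeta_n$. The Fourier transform of $\phi$ and the bound $|1-e^{it}|\le|t|$ give

$$
0\le 1-m_n=E\Big[1-e^{-|A(\zeta_n+\zeta_n')|^2/2}\Big]\le2E|A\zeta_n|^2,\qquad D_n\le E|A\zeta_n|^2 . \tag{6}
$$

**Orthants and other corners.** Let $\Gamma$ be a cone of positive measure on which $\theta\cdot z\ge c|z|$ for some $c>0$. Suppose that $\mathcal A-x_0$ lies in $\Gamma$ and contains all points of $\Gamma$ near $0$. The principal example in [1], namely $\mathcal A=x_0+\mathbb R^d_+$ with all $\theta_j>0$, has this form.

The vector $\sqrt n\,\zeta_n$ has density proportional to $e^{-\theta\cdot z}$ on $n(\mathcal A-x_0)$. This set lies in $\Gamma$ and contains a fixed set of positive measure, so $E|\zeta_n|^2=O(1/n)$. By (6) and Theorem 2,

$$
E\widetilde W_n^2=1/b_n+O(1/n).
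$$

Thus for $b_n=1-n^{-\xi}$, the printed rate holds exactly when $\xi>1/2$, as it does for densities.

**A set for which the printed rate fails even with $b_n=1-1/n$.** Let $X$ be standard normal in $\mathbb R^2$, and let $\mathcal A=\{x:x_1\ge1+|x_2|^{3/2}\}$. Then $x_0=\theta=(1,0)$ and $A=I$.

By scaling, $\zeta_n$ has the law of $(n^{-1/2}Z_1,\,n^{-1/6}Z_2)$, where $Z$ has density proportional to $e^{-z_1}$ on $\{z_1\ge|z_2|^{3/2}\}$. So (A0)–(A3) all hold. Dominated convergence in (6) gives $n^{1/3}(1-m_n)\to EZ_2^2>0$. By Theorem 2,

$$
1-E\widetilde W_n^2\sim n^{-1/3}\,EZ_2^2 .
$$

The relative error still vanishes, but the term $m_n$ in Theorem 2 cannot be replaced by $1$.
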